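\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{M^{1,2}_W}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hn}[1]{\lVert #1\rVert_{\dot M}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
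\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The Kato problem in non-divergence form beyond $A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\sum a_{ij}D_iD_j$ be uniformly elliptic with real coefficients, and let $W$ be its global non-negative adjoint solution. The Kato square root estimate in $L^2_W$, for $L$ and its normalized adjoint, is known when $W\in A_2$. We show that it holds if and only if $W$ supports a Poincar\'e inequality, and in every dimension $n\ge2$ we construct a smooth operator for which it fails. With no hypothesis on $W$, we identify the domain of $\sqrt L$ as a Haj\l asz--Sobolev space, and we prove that $\nabla L^{-1/2}$ is bounded on $L^p_W$ for $1<p<2+\varepsilon$. The positive results extend to measurable coefficients.
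\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Kato's problem asks whether the square root of a second order elliptic operator is comparable to the gradient. In divergence form this was established in \cite{AHLMcT}, and then in \cite{CUR} for operators that degenerate like an $A_2$ weight. In non-divergence form, the line was treated in \cite{KM}. The first result in higher dimensions is due to Escauriaza, Hidalgo-Palencia and Hofmann \cite{EHH}. It requires smooth coefficients, and it requires the natural weight of the problem to lie in $A_2$; its authors single out the removal of the latter hypothesis as the main challenge. Under the same hypotheses, Song and Zhang \cite{SZ} showed that the Riesz transform is of weak type $(1,1)$, hence bounded for $1<p\le2$, and asked whether it is bounded for some $p>2$. We know of no earlier result beyond $A_2$.

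Here we determine exactly when the estimate of \cite{EHH} holds, show that it can fail, and find what replaces it in general. We begin with the definitions. Let $n\geq2$ and
\begin{equation}\label{eq:L}
Lu=-\sum_{i,j=1}^n a_{ij}D_iD_ju,\qquad \lambda I\le A(x)\le\lambda^{-1}I,
\end{equation}
where $A=(a_{ij})$ is real and symmetric. Until Section~\ref{sec:meas} the coefficients are \emph{smooth}, meaning of class $C^\infty$ with bounded first and second derivatives. No constant depends on these bounds. The weight comes from the following result of Escauriaza.

\begin{lemma}[{\cite[Theorems 1.1 and 1.2]{E}}]\label{lem:E}
There is a unique $W\geq 0$ with $\int_{B_1(0)}W\,dx=|B_1(0)|$ such that $d\mu:=W\,dx$ satisfies
\begin{equation}\label{eq:inv}
\int L\varphi\,d\mu=0,\qquad \varphi\in C_c^\infty(\Rn).
\end{equation}
It obeys a reverse H\"older inequality with exponent $n/(n-1)$. The fundamental solution of $\partial_t+L$ has the form $p_t(x,y)W(y)$, where
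\begin{equation}\label{eq:gauss}
\frac{c}{\mu(B_{\sqrt t}(x))}\,e^{-|x-y|^2/(ct)}\le p_t(x,y)\le \frac{C}{\mu(B_{\sqrt t}(x))}\,e^{-c|x-y|^2/t}.
\end{equation}
All constants depend only on $n$ and $\lambda$.
\end{lemma}

We write $\norm\cdot_p$ for the norm of $L^p_W=L^p(\mu)$. The operator $L$, with domain $\{u\in L^2_W: Lu\in L^2_W\}$, is m-accretive on $L^2_W$ (see Section~\ref{sec:res}). So is its adjoint $\Lt$ in that space, the \emph{normalized adjoint}. The theorem of \cite{EHH} states that if $W\in A_2$, then
\begin{equation}\label{eq:kato}
\norm{\sqrt Lf}_2\approx\norm{\nabla f}_2\approx\norm{\sqrt{\Lt}f}_2 .
\end{equation}
Our first result is a characterization of this estimate.

\begin{theorem}\label{th:char}
The following are equivalent. The constant in each statement is controlled by $n$, $\lambda$ and the constant in any other.
\begin{enumerate}
\item[(i)] For every ball $B$ of radius $r$ and every $f\in C^\infty(\Rn)$, with $f_B:=\fint_Bf\,d\mu$,
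\[\int_B|f-f_B|^2\,d\mu\le Cr^2\int_B|\nabla f|^2\,d\mu .\]
\item[(ii)] $\norm{\sqrt Lf}_2\le C\norm{\nabla f}_2$ for all $f\in C_c^\infty$.
\item[(iii)] $\norm{\sqrt{\Lt}f}_2\le C\norm{\nabla f}_2$ for all $f\in C_c^\infty$.
\item[(iv)] $|\int g\,Lf\,d\mu|\le C\norm{\nabla f}_2\norm{\nabla g}_2$ for all $f,g\in C_c^\infty$.
\end{enumerate}
When they hold, the domain of both square roots is the completion $H^1_W$ of $C_c^\infty$ under $\norm f_2+\norm{\nabla f}_2$, and \eqref{eq:kato} is valid on $H^1_W$.
\end{theorem}

Ellipticity alone does not imply these conditions.

\begin{theorem}\label{th:counter}
For every $n\ge2$ there is a smooth $A$ satisfying \eqref{eq:L} with $\lambda=1/30$ for which
\[
\sup_{0\neq f\in C_c^\infty}\frac{\norm{\sqrt Lf}_2}{\norm{\nabla f}_2}
=\sup_{0\ne f\in C_c^\infty}\frac{\norm{\sqrt{\Lt}f}_2}{\norm{\nabla f}_2}=\infty .
\]
\end{theorem}

In general, $H^1_W$ has to be replaced by the following space.

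\begin{definition}[\cite{Haj}]
A function $g\ge0$ is a \emph{Haj\l asz gradient} of $f$ if
\[|f(x)-f(y)|\le|x-y|\,(g(x)+g(y))\]
for all $x,y$ outside a null set. Let $\hn f$ be the infimum of $\norm g_2$ over such $g$. The \emph{Haj\l asz--Sobolev space} $\HS$ is the Banach space of those $f$ for which $\norm f_2+\hn f<\infty$.
\end{definition}

For smooth $f$ one has $|\nabla f|\le 2g$ at almost every point of approximate continuity of $g$. Thus $\norm{\nabla f}_2\le2\hn f$. We shall see that $C_c^\infty$ is dense in $\HS$, so $\nabla$ extends to $\HS$ by continuity. For smooth $A$ the weight is smooth and positive, and this extension is the weak gradient.

\begin{theorem}\label{th:main}
For every $L$ as in \eqref{eq:L},
\[\Dom(\sqrt L)=\HS\subset\Dom(\sqrt{\Lt}),\]
the space $C_c^\infty$ is dense in $\HS$, and for $f\in\HS$,
\[
\norm{\sqrt Lf}_2\approx\hn f,\qquad \norm{\sqrt{\Lt}f}_2\lesssim\hn f .
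\]
Moreover, there is $q=q(n,\lambda)>2$ such that for $f\in\HS$,
\begin{equation}\label{eq:riesz}
\norm{\nabla f}_p\lesssim\norm{\sqrt Lf}_p,\qquad 1<p<q .
\end{equation}
The implicit constants depend only on $n$ and $\lambda$, and in \eqref{eq:riesz} also on $p$.
\end{theorem}

In particular, the question of \cite{SZ} has a positive answer, even without the $A_2$ hypothesis. Theorem~\ref{th:meas} below extends Theorems~\ref{th:char} and~\ref{th:main} to measurable coefficients.

\begin{remark}
Every $A_2$ weight satisfies (i) by \cite{FKS}, so Theorem~\ref{th:char} contains the theorem of \cite{EHH}. It covers more operators. For $\alpha\ge n$, take
\[
W=c\,(1+|x|^2)^{\alpha/2},\qquad A=I+\frac{\alpha}{n-1}\,\frac{|x|^2I-x\otimes x}{1+|x|^2}.
\]
Then $W\notin A_2$. However $\dv(AW)=0$, so (iv) holds, and therefore (i) holds. Since (i) involves only $W$, estimate \eqref{eq:kato} follows for every operator, self-adjoint or not, with this adjoint solution.
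\end{remark}

\begin{remark}
Condition (iv) says that the numerical range of $L$ on $C_c^\infty$ lies in a sector of half-angle less than $\pi/2$. The introduction of \cite{EHH} asserts this with an angle depending only on ellipticity. Theorem~\ref{th:counter} shows that the weight must enter as well. We use only m-accretivity.
\end{remark}

\begin{remark}
One point remains open. When (i) fails, we do not know whether $\Dom(\sqrt{\Lt})$ can be strictly larger than $\HS$, nor whether $\norm{\nabla f}_2\lesssim\norm{\sqrt{\Lt}f}_2$ still holds. We have not tried to optimize the number $30$.
\end{remark}

The argument proceeds as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} collects facts about resolvents and describes $\HS$ through approximation by affine functions. This is an $A_\infty$ version of a theorem of Dorronsoro \cite{D}.
\item Section~\ref{sec:L} treats $L$. The key point is that \emph{solutions} satisfy a weighted Poincar\'e inequality even when general functions do not. This gives a weighted gain of regularity beyond one derivative. By contrast, unweighted $W^{1,1}$ estimates are false for $n\geq3$ \cite{LST}.
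\item Section~\ref{sec:adj} treats $\Lt$, by duality and a paraproduct estimate. No $Tb$ argument is needed.
\item Section~\ref{sec:PI} proves Theorem~\ref{th:char}, Section~\ref{sec:counter} proves Theorem~\ref{th:counter}, and Section~\ref{sec:meas} removes the smoothness assumption.
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $n$, $\lambda$ and the Lebesgue exponent in use.
\item All our operators are real, so we work with real-valued functions. We write $\pair fg=\int fg\,d\mu$.
\item $\DD_j$ is the family of dyadic cubes $Q$ of side $\ell(Q)=2^{-j}$, and $\DD=\bigcup_{j\in\mathbb Z}\DD_j$. Concentric dilates are written $sQ$ and $sB$.
\item For each $j$ we fix a smooth partition of unity $(\phi_Q)_{Q\in\DD_j}$, with $\phi_Q\ge0$ supported in the interior of $2Q$ and $|\nabla^k\phi_Q|\lesssim\ell(Q)^{-k}$ for $k\le3$.
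\item $\MM$ is the uncentered maximal operator with respect to $\mu$. As $\mu$ is doubling, the Hardy--Littlewood and Fefferman--Stein inequalities hold for $\MM$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

By Lemma~\ref{lem:E}, $W\in A_\infty$. Hence there are $D,\kappa>0$ such that, for all balls $B$, all $s\ge1$ and all measurable $E\subset B$,
\begin{equation}\label{eq:Ainf}
\mu(sB)\lesssim s^D\mu(B),\qquad
\frac{\mu(E)}{\mu(B)}\lesssim\Big(\frac{|E|}{|B|}\Big)^{\kappa},\qquad
\frac{|E|}{|B|}\lesssim\Big(\frac{\mu(E)}{\mu(B)}\Big)^{\kappa}.
\end{equation}
In particular $\mu(sB)\to\infty$ as $s\to\infty$.

\subsection{Resolvents and quadratic estimates}\label{sec:res}
Applying \eqref{eq:inv} to a product gives the identity, used throughout \cite{EHH},
\begin{equation}\label{eq:sum}
\pair{Lu}v+\pair u{Lv}=2\int A\nabla u\cdot\nabla v\,d\mu,\qquad u,v\in C_c^\infty .
\end{equation}
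Applying it to $\zeta^2u^2$, with $u$ smooth and $\zeta\in C_c^\infty$, and absorbing the cross term, gives
\begin{equation}\label{eq:cacc}
\int\zeta^2A\nabla u\cdot\nabla u\,d\mu\le2\int\zeta^2u\,Lu\,d\mu+C\int u^2\big(|\nabla\zeta|^2+|\zeta\nabla^2\zeta|\big)\,d\mu .
\end{equation}

The functions $1$ and $W$ are stationary solutions, of at most exponential growth, of the heat equations for $L$ and for its formal adjoint. Uniqueness in the Cauchy problem yields
\begin{equation}\label{eq:stoch}
\int p_t(x,y)\,d\mu(y)=\int p_t(x,y)\,d\mu(x)=1 .
\end{equation}
So the kernels $p_t$ define a semigroup of positive contractions on every $L^p_W$, strongly continuous for $p<\infty$. Its generator on $L^2_W$ is a restriction of $-L$. It equals $-L$, because $I+L$ is injective, as one sees by letting $\zeta\to1$ in \eqref{eq:cacc}. Thus $L$ is m-accretive. Also $C_c^\infty\subset\Dom(\Lt)$, by integration by parts.

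Put $R_t=(I+t^2L)^{-1}$ and $\Rt_t=(I+t^2\Lt)^{-1}$, and fix an integer $m\ge D/2+2$. We have
\begin{equation}\label{eq:laplace}
R_t^k=\frac1{(k-1)!}\int_0^\infty s^{k-1}e^{-s}e^{-st^2L}\,ds .
\end{equation}
Together with \eqref{eq:gauss}, \eqref{eq:Ainf} and \eqref{eq:stoch}, this formula gives the next lemma. Kernels are taken with respect to $\mu$.

\begin{lemma}\label{lem:res}
The following hold for $R_t$ and for $\Rt_t$.
\begin{enumerate}
\item[(a)] $R_t$ is a positive contraction on $L^p_W$ for $1\le p\le\infty$, and $R_t1=1$.
\item[(b)] The kernel of $R_t$ is at least $c_\Lambda/\mu(B_t(x))$ when $|x-y|\le\Lambda t$.
\item[(c)] The kernels of $R_t^{m-1}$ and $R_t^m$ are at most $Ce^{-c|x-y|/t}/\mu(B_t(x))$.
\end{enumerate}
\end{lemma}

By (c), $R_t^m$ and $\Rt_t^m$ tend strongly to $0$ on $L^p_W$, $1<p<\infty$, as $t\to\infty$. Hence $L$, $\Lt$ and their square roots are injective and have dense range.

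An injective m-accretive operator $T$ satisfies quadratic estimates \cite{Mc}, \cite[Chapters 6 and 7]{Haa}. In particular, with absolute constants,
\begin{equation}\label{eq:quad}
\norm{\sqrt Tf}_2^2\approx\int_0^\infty\norm{f-(I+t^2T)^{-1}f}_2^2\,\frac{dt}{t^3},
\end{equation}
and $f\in\Dom(\sqrt T)$ exactly when the integral is finite. Next, the negative generator of a positive contraction semigroup on $L^p$, $1<p<\infty$, has a bounded $H^\infty$ calculus on every sector of half-angle greater than $\pi/2$ \cite{HP}. It therefore satisfies square function estimates \cite{CDMY}. For the function $z^{1/2}/(1+z)$ they read
\begin{equation}\label{eq:quadp}
\Big\|\Big(\int_0^\infty|f-R_tf|^2\,\frac{dt}{t^3}\Big)^{1/2}\Big\|_p\le C_p\norm{\sqrt Lf}_p,\qquad f\in\Dom(\sqrt L).
\end{equation}

\subsection{Sums of bumps}
Convolution operators need not be bounded on $L^2_W$ when $W\notin A_2$. The following half of Littlewood--Paley theory survives. The proof follows Chang, Wilson and Wolff \cite{CWW}.

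\begin{lemma}\label{lem:CWW}
Let $(a_Q)$ be a finite family of smooth functions, with $a_Q$ supported in $3Q$, $\int a_Q\,dx=0$ and $|a_Q|+\ell(Q)|\nabla a_Q|\le b_Q$. Then for $1\le p<\infty$,
\[
\Big\|\sup_k\Big|\sum_{\ell(Q)>2^{-k}}a_Q\Big|\Big\|_p\lesssim\Big\|\Big(\sum_Qb_Q^2\one_{3Q}\Big)^{1/2}\Big\|_p .
\]
\end{lemma}
\begin{proof}
The cubes $3Q$, $Q\in\DD$, split into $3^n$ dyadic grids (see \cite{Wi}). We may assume that only one grid occurs. Let $E_k$ denote averaging, with respect to Lebesgue measure, over its cubes of side $3\cdot2^{-k}$. Put
\[h=\sum_Q a_Q,\qquad e_k=\sum_{\ell(Q)\ge2^{-k}}\frac{2^{-k}}{\ell(Q)}\,b_Q\one_{3Q}.\]
If $\ell(Q)\le2^{-k}$, then $E_ka_Q=0$. Otherwise $|E_ka_Q-a_Q|\lesssim2^{-k}\ell(Q)^{-1}b_Q\one_{3Q}$. Therefore
\[
\Big|E_kh-\sum_{\ell(Q)>2^{-k}}a_Q\Big|+|E_{k+1}h-E_kh|\lesssim e_k ,
\]
and $\sum_ke_k^2\lesssim\sum_Qb_Q^2\one_{3Q}$ by Young's inequality. We conclude with the inequality
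\[\big\|\sup_k|E_kh|\big\|_p\lesssim\Big\|\Big(\sum_k|E_{k+1}h-E_kh|^2\Big)^{1/2}\Big\|_p,\]
which holds for every $A_\infty$ weight \cite{GW}, \cite{Wi}.
\end{proof}

\begin{definition}
A \emph{system} is a family $\Psi=(\psi_Q)_{Q\in\DD}$ of smooth functions, with $\psi_Q$ supported in the interior of $2Q$. We set
\[
c_Q=\max_{0\le k\le3}\ell(Q)^{k-1}\norm{\nabla^k\psi_Q}_\infty,\qquad
c_j=\sum_{Q\in\DD_j}c_Q\one_{5Q},\qquad
S\Psi=\Big(\sum_jc_j^2\Big)^{1/2}.
\]
The system is \emph{finite} if only finitely many $\psi_Q$ are non-zero. In that case we put
\[
f_j=\sum_{Q\in\DD_j}\psi_Q,\qquad F_j=\sum_{i<j}f_i,\qquad N\Psi=\sup_j|\nabla F_j|,
\]
and we call $f=\sum_jf_j\in C_c^\infty$ the \emph{sum} of $\Psi$.
\end{definition}

Note that $\norm{S\Psi}_2^2\approx\sum_Qc_Q^2\mu(Q)$, and that
\begin{equation}\label{eq:fj}
|\nabla^kf_j|\le2^{j(k-1)}c_j,\qquad 0\le k\le3 .
\end{equation}
Suppose that $|x-z|_\infty\le3\cdot2^{-j}$. If $z\in2Q$ and $\ell(Q)>2^{-j}$, then $x\in5Q$. Summing a geometric series, and then integrating along the segment from $x$ to $z$, we obtain
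\begin{equation}\label{eq:Fj}
|\nabla F_j(z)|+2^{-j}|\nabla^2F_j(z)|+4^{-j}|\nabla^3F_j(z)|\lesssim N\Psi(x)+S\Psi(x).
\end{equation}

\begin{lemma}\label{lem:synth}
If $\Psi$ is a finite system with sum $f$, then
\[\norm{\nabla f}_p\le\norm{N\Psi}_p\lesssim\norm{S\Psi}_p\quad(1\le p<\infty),\qquad\hn f\lesssim\norm{S\Psi}_2 .\]
\end{lemma}
\begin{proof}
The first assertion is Lemma~\ref{lem:CWW} applied to the partial derivatives of the $\psi_Q$. For the second, let $2^{-j-1}<|x-y|\le2^{-j}$. By \eqref{eq:fj}, $|f-F_j|\lesssim2^{-j}S\Psi$ everywhere. By \eqref{eq:Fj}, $|F_j(x)-F_j(y)|\lesssim2^{-j}(N\Psi+S\Psi)(x)$. Hence $C(N\Psi+S\Psi)$ is a Haj\l asz gradient of $f$.
\end{proof}

\subsection{Affine approximation}
For $f\in L^1_{\rm loc}(\mu)$ define
\[
\beta_f(Q)=\frac1{\ell(Q)}\inf_{P\text{ affine}}\fint_{3Q}|f-P|\,d\mu,\qquad
\beta_j(f)=\sum_{Q\in\DD_j}\beta_f(Q)\one_Q,
\]
and $Gf=(\sum_j\beta_j(f)^2)^{1/2}$. Each $\beta_f(Q)$ is a continuous seminorm on $L^2_W$. An affine function $P$ satisfies $|P|\ge\frac12\sup_Q|P|$ on a subcube of $Q$ of comparable size. So doubling gives, for every cube $Q$,
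\begin{equation}\label{eq:aff}
\sup_Q|P|+\ell(Q)|\nabla P|\lesssim\fint_Q|P|\,d\mu .
\end{equation}

\begin{lemma}\label{lem:decomp}
Let $f\in L^2_W$ and $Gf\in L^2_W$. There is a system $\Psi$ with $\norm{S\Psi}_p\lesssim\norm{Gf}_p$ for $1<p<\infty$, and there are finite subsystems increasing to $\Psi$ whose sums converge to $f$ in $\HS$. In particular,
\[\hn f\lesssim\norm{Gf}_2,\qquad\norm{\nabla f}_p\lesssim\norm{Gf}_p .\]
\end{lemma}
\begin{proof}
Let $P_Q$ attain the infimum in $\beta_f(Q)$, and put $\Pi_j=\sum_{Q\in\DD_j}\phi_QP_Q$. By \eqref{eq:aff}, $\sup_{3Q}|P_Q-c|\lesssim\fint_{3Q}|f-c|\,d\mu$ for every constant $c$. Hence $|\Pi_j|\lesssim\MM f$. Moreover $\Pi_j\to f$ as $j\to\infty$ and $\Pi_j\to0$ as $j\to-\infty$, almost everywhere and so in $L^2_W$.

For $Q\in\DD_j$ set $\psi_Q=\phi_Q(\Pi_{j+1}-\Pi_j)$. Write $Q'\sim Q$ if $Q'\in\DD_j\cup\DD_{j+1}$ and $2Q'$ meets $2Q$. Then $3Q\cap3Q'$ contains a cube of side $\ell(Q')$, so \eqref{eq:aff} gives
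\[
\ell(Q)^{-1}\sup_{2Q}|P_{Q'}-P_Q|+|\nabla(P_{Q'}-P_Q)|\lesssim\beta_f(Q)+\beta_f(Q').
\]
Since $\Pi_i-P_Q=\sum_{Q'\in\DD_i}\phi_{Q'}(P_{Q'}-P_Q)$ for $i=j,j+1$, we get $c_Q\lesssim\sum_{Q'\sim Q}\beta_f(Q')$. Thus $c_j\lesssim\MM\beta_j(f)+\MM\beta_{j+1}(f)$, and the Fefferman--Stein inequality bounds $S\Psi$.

Let $f^{(i)}$ be the sum of those $\psi_Q$ for which $2^{-i}\le\ell(Q)\le2^i$ and $Q$ meets $B_{\rho_i}(0)$. If $\rho_i$ increases fast enough, then $f^{(i)}\to f$ in $L^2_W$. Since $\sum c_Q^2\mu(Q)<\infty$, Lemma~\ref{lem:synth} shows that $(f^{(i)})$ is Cauchy in $\HS$. The last two bounds follow from Lemma~\ref{lem:synth} and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:dorr}
For $f\in\HS$ we have $\norm{Gf}_2\lesssim\hn f$.
\end{lemma}
\begin{proof}
We first show that if $h$ is $1$-Lipschitz and $Q_0\in\DD$, then
\begin{equation}\label{eq:carl}
\sum_{Q\subset Q_0}\beta_h(Q)^2\mu(Q)\lesssim\mu(Q_0).
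\end{equation}
Define $\beta^0(Q)$ like $\beta_h(Q)$ but with Lebesgue measure, and let $P^0_Q$ be a minimizer. Dorronsoro's theorem \cite{D} gives $\sum_{Q\subset Q_0}\beta^0(Q)^2|Q|\lesssim|Q_0|$ for all $Q_0$. By the John--Nirenberg inequality for Carleson sequences, $\sum_{Q\subset Q_0}\beta^0(Q)^2\one_Q$ has $L^n(dx)$ norm at most $C|Q_0|^{1/n}$. The reverse H\"older inequality now gives \eqref{eq:carl} with $\beta^0$ in place of $\beta_h$.

Let $\sum'$ denote a sum over the dyadic $Q'\subset3Q$ with $\ell(Q')\le\ell(Q)$. Telescoping the $P^0_{Q'}$ along the dyadic cubes containing a given point, we find
\[
|h-P_Q^0|\lesssim\ell(Q)\beta^0(Q)+\sum\nolimits'\ell(Q')\beta^0(Q')\one_{Q'}\qquad\text{on }3Q .
\]
By Cauchy--Schwarz, $\beta_h(Q)^2\mu(Q)\lesssim\sum'\frac{\ell(Q')}{\ell(Q)}\beta^0(Q')^2\mu(Q')$. Summing over $Q\subset Q_0$ proves \eqref{eq:carl}.

We pass to general $f$ by Lipschitz truncation. Let $g\in L^2_W$ be a non-zero Haj\l asz gradient of $f$. Let $Z$ be a null set outside which the defining inequality holds and $g\le\MM g<\infty$. For $l\in\mathbb Z$ put
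\[O_l=\{\MM g>2^l\},\qquad K_l=\Rn\setminus(O_l\cup Z),\qquad d_l=\dist(\cdot,K_l).\]
Let $h_l$ be a $2^{l+1}$-Lipschitz extension of $f|_{K_l}$. Comparison with almost nearest points of $K_l$ gives
\begin{equation}\label{eq:trunc}
|f-h_l|\lesssim d_l\,(g+2^l)\one_{O_l}\qquad\text{a.e.}
\end{equation}
Let $\mathcal F_l$ consist of the dyadic cubes that meet $K_l$ but not $K_{l-1}$. These families partition $\DD$. The maximal cubes of $\mathcal F_l$ are disjoint and lie in $O_{l-1}\cup Z$, a set of finite measure. So \eqref{eq:carl} yields
\[\sum_{Q\in\mathcal F_l}\beta_{h_l}(Q)^2\mu(Q)\lesssim4^l\mu(O_{l-1}).\]
For $Q\in\mathcal F_l$ we have $d_l\lesssim\ell(Q)$ on $3Q$ and $\fint_{3Q}g\,d\mu\lesssim2^l$. Hence $e_Q:=\ell(Q)^{-1}\fint_{3Q}|f-h_l|\,d\mu\lesssim2^l$. Using \eqref{eq:trunc} once more,
\[
\sum_{Q\in\mathcal F_l}e_Q^2\mu(Q)\lesssim2^l\int_{O_l}\MM g(y)\sum_{\substack{Q:\ y\in3Q\\ \ell(Q)\gtrsim d_l(y)}}\frac{d_l(y)}{\ell(Q)}\,d\mu(y)\lesssim2^l\int_{O_l}\MM g\,d\mu .
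\]
Since $\beta_f(Q)\le\beta_{h_l}(Q)+e_Q$, summation in $l$ gives $\norm{Gf}_2^2\lesssim\norm{\MM g}_2^2\lesssim\norm g_2^2$.
\end{proof}

The last two lemmas have the following immediate consequence.

\begin{corollary}\label{cor:ext}
The space $C_c^\infty$ is dense in $\HS$. Let $T$ be a closed operator on $L^2_W$. Suppose that the sum $f$ of every finite system $\Psi$ lies in $\Dom(T)$, with $\norm{Tf}_2\lesssim\norm{S\Psi}_2$. Then $\HS\subset\Dom(T)$, and $\norm{Tf}_2\lesssim\hn f$ on $\HS$.
\end{corollary}

\section{The Kato problem for $L$}\label{sec:L}

This section is devoted to the next theorem. Combined with Lemma~\ref{lem:decomp} and Corollary~\ref{cor:ext}, it gives everything that Theorem~\ref{th:main} asserts about $L$.

\begin{theorem}\label{th:L}
There is $q=q(n,\lambda)>2$ such that the following hold.
\begin{enumerate}
\item[(a)] $\HS\subset\Dom(\sqrt L)$, and $\norm{\sqrt Lf}_2\lesssim\hn f$ for $f\in\HS$.
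\item[(b)] $\norm{Gf}_p\lesssim\norm{\sqrt Lf}_p$ for $f\in\Dom(\sqrt L)$ and $1<p<q$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Let $\Psi$ be a finite system with sum $f$. Since $f_j-R_tf_j=t^2R_tLf_j$, estimate \eqref{eq:fj} gives
\[t^{-1}\norm{f_j-R_tf_j}_2\lesssim\min\{2^jt,(2^jt)^{-1}\}\norm{c_j}_2 .\]
By Schur's test and \eqref{eq:quad}, $\norm{\sqrt Lf}_2\lesssim\norm{S\Psi}_2$. Now apply Corollary~\ref{cor:ext}.
\end{proof}

Part (b) needs regularity theory, and occupies the rest of the section.

\subsection{A Poincar\'e inequality for solutions}

\begin{lemma}\label{lem:PIsol}
If $B$ has radius $r$ and $u$ is smooth near $\overline{2B}$, then
\[\osc_Bu\lesssim r\fint_{2B}|\nabla u|\,d\mu+r^2\sup_{2B}|Lu| .\]
\end{lemma}
\begin{proof}
We first show that for each $\theta>0$ there is $C_\theta$ such that, for $u$ smooth near $\overline{4B}$,
\begin{equation}\label{eq:theta}
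\osc_Bu\le\theta\osc_{4B}u+C_\theta\Big(r\fint_{4B}|\nabla u|\,d\mu+r^2\sup_{4B}|Lu|\Big).
\end{equation}
We slide paraboloids, as in the Alexandrov--Bakelman--Pucci method (compare \cite{Sa}). Normalize so that $r=1$ and $\osc_{4B}u=1$, and put $\delta=\fint_{4B}|\nabla u|\,d\mu$. It suffices to prove that $\osc_Bu\le\theta$ when $|Lu|\le1$ on $4B$ and $\delta$ is small in terms of $\theta$, $n$ and $\lambda$.

By the Krylov--Safonov theorem \cite{KS}, $[u]_{C^\gamma(3B)}\lesssim1$ for some $\gamma>0$. For $a\ge1$ and $y\in2B$, let
\[v(y)=\max_{x\in\overline{4B}}\big(u(x)-a|x-y|^2\big).\]
A maximum point $x$ satisfies $a|x-y|^2\le1$. Hence $x\in3B$, and $0\le v-u\le Ca^{-\gamma/2}$. Fix $a$ so that the last quantity is at most $\theta/2$.

The function $v$ is Lipschitz. If it is differentiable at $y$, and $x$ is a corresponding maximum point, then
\[\nabla v(y)=2a(x-y)=\nabla u(x),\qquad\nabla^2u(x)\le2aI .\]
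Thus $|\nabla v(y)|\le2\sqrt a$. Since $|Lu(x)|\le1$, ellipticity also gives $|\nabla^2u(x)|\lesssim a$. So $y$ is the image of $x$ under the map $x\mapsto x-\nabla u(x)/(2a)$, whose Jacobian at such points is bounded. The area formula, Chebyshev's inequality and \eqref{eq:Ainf} give
\[
|\{y\in2B:|\nabla v|>\sqrt\delta\}|\lesssim|\{x\in3B:|\nabla u|>\sqrt\delta\}|\lesssim\delta^{\kappa/2}.
\]
By Morrey's inequality,
\[\osc_Bv\lesssim\norm{\nabla v}_{L^{2n}(B,dx)}\lesssim\sqrt\delta+\sqrt a\,\delta^{\kappa/(4n)}.\]
For small $\delta$ we get $\osc_Bv\le\theta/2$, and \eqref{eq:theta} follows.

We remove the first term of \eqref{eq:theta} by the absorption argument of \cite{Si}. Let $r=1$, and put
\[K=\fint_{2B}|\nabla u|\,d\mu+\sup_{2B}|Lu|,\qquad\Xi=\sup\Big\{\rho^D\osc_{B_\rho(x)}u: B_{2\rho}(x)\subset2B\Big\}<\infty .\]
A segment in such a ball $B_\rho(x)$ is covered by a chain of at most $17$ balls $B'$ of radius $\rho/8$ centered on it. Each $4B'$ is admissible in the definition of $\Xi$, and $\fint_{4B'}|\nabla u|\,d\mu\lesssim\rho^{-D}K$. Applying \eqref{eq:theta} to each $B'$ gives $\Xi\le17\cdot2^D\theta\,\Xi+C'_\theta K$. For small $\theta$ this yields $\Xi\lesssim K$.
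\end{proof}

\subsection{Decay of the affine approximation error}

\begin{lemma}\label{lem:decay}
There are $q>2$ and $\varepsilon>0$, depending only on $n$ and $\lambda$, with the following property. If $g\in L^2_W$, $Q_0\in\DD_i$, $2^{-i}\le t\le2^{1-i}$ and $k\ge0$, then
\[
\Big(\fint_{Q_0}\beta_{i+k}(R_t^mg)^q\,d\mu\Big)^{1/q}\lesssim\frac{2^{-\varepsilon k}}{t\,\mu(Q_0)}\int e^{-c2^i\dist(y,Q_0)}|g(y)|\,d\mu(y).
\]
\end{lemma}
\begin{proof}
By density and scaling, we may assume that $g\in C_c^\infty$ and $i=0$. The function $u=R_t^mg$ is smooth by elliptic regularity, and $t^2Lu=R_t^{m-1}g-u$. Let $B^*$ be the ball of radius $10\sqrt n$ concentric with $Q_0$, and let $B^{**}$ be a large fixed dilate of $B^*$. By Lemma~\ref{lem:res}(c), it suffices to prove that
\begin{equation}\label{eq:localdecay}
|u|+|Lu|\le1\text{ on }B^{**}\quad\Longrightarrow\quad\Big(\fint_{Q_0}\beta_k(u)^q\,d\mu\Big)^{1/q}\lesssim2^{-\varepsilon k}.
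\end{equation}

Let $B$ have radius $r$, with $4B\subset B^{**}$. Apply \eqref{eq:cacc} to $u$ minus a constant, and then Lemma~\ref{lem:PIsol}:
\[
\Big(\fint_B|\nabla u|^2\,d\mu\Big)^{1/2}\lesssim r^{-1}\osc_{2B}u+r\lesssim\fint_{4B}(1+|\nabla u|)\,d\mu .
\]
So $1+|\nabla u|$ satisfies a weak reverse H\"older inequality. By the first inequality, its $L^2(\mu)$ average over $\frac14B^{**}$ is bounded. Gehring's lemma for doubling measures \cite[Chapter 3]{BB} provides $q_0>2$ with $\fint_{B^*}(1+|\nabla u|)^{q_0}\,d\mu\lesssim1$. Consequently $H:=\MM((1+|\nabla u|)\one_{B^*})$ satisfies $\fint_{Q_0}H^{q_0}\,d\mu\lesssim1$.

We next use the $W^{2,\varepsilon}$ estimate \cite{Lin}, \cite[Chapter 7]{CC}. It gives $\varepsilon_0=\varepsilon_0(n,\lambda)>0$ and, for each $s\ge1$, a set $E_s\subset Q_0$ with $|E_s|\lesssim s^{-\varepsilon_0}$ such that
\[
|u(y)-u(x)-\nabla u(x)\cdot(y-x)|\le s|y-x|^2,\qquad x\in Q_0\setminus E_s,\quad y\in3Q_0 .
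\]
Take $s=2^{k/2}$, and let $Q\in\DD_k$ with $Q\subset Q_0$. If $Q\not\subset E_s$, then $\beta_u(Q)\lesssim2^{-k/2}$. In any case, Lemma~\ref{lem:PIsol} gives $\beta_u(Q)\le\ell(Q)^{-1}\osc_{3Q}u\lesssim\inf_QH$. Therefore
\[\beta_k(u)\lesssim2^{-k/2}+H\one_{E_s}\qquad\text{on }Q_0 .\]
By \eqref{eq:Ainf}, $\mu(E_s)\lesssim2^{-\kappa\varepsilon_0k/2}\mu(Q_0)$. H\"older's inequality now proves \eqref{eq:localdecay} with $q=(2+q_0)/2$.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Theorem~\ref{th:L}(b)]
Let $q$ be as in Lemma~\ref{lem:decay}, and let $\EE_i$ denote averaging over the cubes of $\DD_i$ with respect to $\mu$. For functions $h_i\ge0$ and $1<p<q$,
\begin{equation}\label{eq:cond}
\Big\|\Big(\sum_ih_i^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i(\EE_ih_i^q)^{2/q}\Big)^{1/2}\Big\|_p .
\end{equation}
For $p\le2$ this follows from Jensen's inequality and the inequality $\int(\sum z_i)^{p/2}d\mu\le2\int(\sum\EE_iz_i)^{p/2}d\mu$, valid for $z_i\ge0$ \cite[Theorem 20.1]{Bu}. For $p>2$, let $0\le\varphi\in L_W^{(p/2)'}$ and $s=(q/2)'$. Then
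\[\int h_i^2\varphi\,d\mu\le\int(\EE_ih_i^q)^{2/q}(\EE_i\varphi^s)^{1/s}\,d\mu,\]
and Doob's inequality applies because $s<(p/2)'$.

Now put $g_t=t^{-1}(f-R_tf)$, so that $\partial_tR_t^mf=-2mR_t^mg_t$. Define
\[
u_i=2m\int_{2^{-i}}^{2^{1-i}}R_t^mg_t\,dt,\qquad\gamma_i=\int_{2^{-i}}^{2^{1-i}}|g_t|\,\frac{dt}t .
\]
Then $f=\sum_iu_i$ in $L^2_W$, so $\beta_j(f)\le\sum_k\beta_j(u_{j-k})$. Lemma~\ref{lem:res}(c) gives $|u_i|\lesssim2^{-i}\MM\gamma_i$, whence
\[\beta_{i+k}(u_i)\lesssim2^k\MM\MM\gamma_i,\qquad k<0 .\]
Lemma~\ref{lem:decay} and Minkowski's inequality give
\[\big(\EE_i\beta_{i+k}(u_i)^q\big)^{1/q}\lesssim2^{-\varepsilon k}\MM\gamma_i,\qquad k\ge0 .\]
By \eqref{eq:cond}, the Fefferman--Stein inequality and \eqref{eq:quadp},
\[
\norm{Gf}_p\le\sum_k\Big\|\Big(\sum_i\beta_{i+k}(u_i)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i\gamma_i^2\Big)^{1/2}\Big\|_p\lesssim\norm{\sqrt Lf}_p .\qedhere
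\]
\end{proof}

\section{The Kato problem for $\Lt$}\label{sec:adj}

The following result completes the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:adj}
We have $\HS\subset\Dom(\sqrt{\Lt})$, and $\norm{\sqrt{\Lt}f}_2\lesssim\hn f$ for $f\in\HS$.
\end{theorem}

It reduces to a bound for the bilinear form of $L$.

\begin{lemma}\label{lem:form}
If $\Psi,\Psi'$ are finite systems with sums $f,f'$, then
\[|\pair{Lf}{f'}|\lesssim\norm{S\Psi}_2\norm{S\Psi'}_2 .\]
\end{lemma}
\begin{proof}
Primes indicate objects attached to $\Psi'$. Applying \eqref{eq:sum} to the pairs $f_j,f_k'$ with $j>k$, we find
\[
\pair{Lf}{f'}=\sum_{j\le k}\pair{Lf_j}{f'_k}-\sum_{j>k}\pair{f_j}{Lf'_k}+2\int\sum_jA\nabla f_j\cdot\nabla F'_j\,d\mu .
\]
By \eqref{eq:fj}, each term of the first two sums is at most $C2^{-|j-k|}\norm{c_j}_2\norm{c_k'}_2$. So these sums obey the desired bound. Since $A$ is bounded, it remains to estimate, for $1\le a,b\le n$, the $L^1_W$ norm of
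\[
\sum_jD_af_j\,D_bF'_j=\sum_j\sum_{Q\in\DD_j}D_a(\psi_QD_bF'_j)-\sum_{j>k}f_j\,D_aD_bf'_k .
\]
The last sum is handled as before. Each function $D_a(\psi_QD_bF_j')$ is supported in $2Q$ and has Lebesgue integral zero. By \eqref{eq:Fj}, these functions satisfy the hypotheses of Lemma~\ref{lem:CWW} with
\[b_Q=Cc_Q\inf_{3Q}(N\Psi'+S\Psi').\]
So the $L^1_W$ norm of their sum is at most $C\norm{S\Psi\,(N\Psi'+S\Psi')}_1$. Cauchy--Schwarz and Lemma~\ref{lem:synth} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adj}]
Let $v$ be the sum of a finite system $\Psi'$, so that $v\in C_c^\infty\subset\Dom(\Lt)$. Let $u\in\Dom(\sqrt L)$. By Theorem~\ref{th:L}(b) and Lemma~\ref{lem:decomp}, $u$ is a limit in $L^2_W$ of sums of finite systems $\Psi$ with $\norm{S\Psi}_2\lesssim\norm{\sqrt Lu}_2$. Hence Lemma~\ref{lem:form} gives
\[
|\pair{\sqrt Lu}{\sqrt{\Lt}v}|=|\pair u{\Lt v}|\lesssim\norm{\sqrt Lu}_2\norm{S\Psi'}_2 .
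\]
As $\sqrt L$ has dense range,
\begin{equation}\label{eq:adjfinite}
\norm{\sqrt{\Lt}v}_2\lesssim\norm{S\Psi'}_2 .
\end{equation}
Corollary~\ref{cor:ext} concludes the proof.
\end{proof}

\begin{remark}\label{rem:form}
By Theorem~\ref{th:main}, the form $\mathfrak a(u,v):=\pair{\sqrt Lu}{\sqrt{\Lt}v}$ is continuous on $\HS\times\HS$. It equals $\pair{Lu}v$ when $u\in\Dom(L)$. By \eqref{eq:sum} and the density of $C_c^\infty$,
\[\mathfrak a(u,u)=\int A\nabla u\cdot\nabla u\,d\mu,\qquad u\in\HS .\]
\end{remark}

\section{The role of the Poincar\'e inequality}\label{sec:PI}

We prove Theorem~\ref{th:char} through the cycle (i) $\Rightarrow$ (ii) $\Rightarrow$ (iv) $\Rightarrow$ (iii) $\Rightarrow$ (i). Consider the inequality
\begin{equation}\label{eq:PIs}
\fint_B|f-f_B|\,d\mu\le Cr\Big(\fint_{\tau B}|\nabla f|^s\,d\mu\Big)^{1/s}
\end{equation}
for all balls $B$, with some fixed $\tau\ge1$. By mollification, it makes no difference whether this inequality, or (i), is required of smooth or of locally Lipschitz functions. We use two quantitative facts about doubling measures on $\Rn$. First, (i) is equivalent to \eqref{eq:PIs} with $s=2$ \cite{HK}. Second, by the theorem of Keith and Zhong \cite{KZ}, \eqref{eq:PIs} with $s=2$ implies \eqref{eq:PIs} with some $s<2$.

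\subsection{Sufficiency}
Assume (i), so that \eqref{eq:PIs} holds with some $s<2$. By telescoping (see \cite[Section 3]{HK}), $C(\MM|\nabla f|^s)^{1/s}$ is a Haj\l asz gradient of $f\in C_c^\infty$. Thus $\hn f\le C\norm{\nabla f}_2$, and Theorem~\ref{th:main} gives (ii).

The same theorem gives
\[|\pair{Lf}g|\le\norm{\sqrt Lf}_2\norm{\sqrt{\Lt}g}_2\lesssim\norm{\sqrt Lf}_2\norm{\sqrt Lg}_2,\]
so (ii) implies (iv). If (iv) holds, then for $f,g\in C_c^\infty$,
\[|\pair{\sqrt Lf}{\sqrt{\Lt}g}|\le C\norm{\nabla f}_2\norm{\nabla g}_2\le C'\norm{\sqrt Lf}_2\norm{\nabla g}_2 .\]
Since $\sqrt L(C_c^\infty)$ is dense in $L^2_W$, this gives (iii).

The last assertion of Theorem~\ref{th:char} follows from a duality argument that goes back to Lions \cite{Lio}. Assume (i), and let constants depend on the one in (i). By density, $\hn f\approx\norm{\nabla f}_2$ on $\HS$, so $\HS=H^1_W$. By Remark~\ref{rem:form},
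\[\norm{\nabla f}_2^2\lesssim\mathfrak a(f,f)\lesssim\norm{\nabla f}_2\norm{\sqrt{\Lt}f}_2 .\]
This proves \eqref{eq:kato} on $\HS$, and shows that $\HS$ is closed in $\Dom(\sqrt{\Lt})$. Given $h\in L^2_W$, the Lax--Milgram lemma in the Hilbert space $\Dom(\sqrt L)$ provides $v\in\HS$ with
\[\pair uv+\mathfrak a(u,v)=\pair uh\qquad\text{for all }u\in\HS .\]
Taking $u\in\Dom(L)$, we see that $v=(I+\Lt)^{-1}h$. So $\HS$ contains $\Dom(\Lt)$, which is a core for $\sqrt{\Lt}$. Therefore $\Dom(\sqrt{\Lt})=\HS$.

\subsection{Necessity}
Assume that (iii) holds with constant $K$. The difficulty is that (iii) is global while (i) is local, and a cutoff costs a fixed amount of energy. We overcome this by showing that a function close to a jump contributes a fixed amount to \eqref{eq:quad} at each of many scales.

Fix $\sigma=\sigma(n,\lambda)>0$ such that $\mu(B')\ge2\sigma\mu(B)$ whenever $B'\subset B$ has at least half the radius of $B$. In the next two claims $B$ is a ball, and we rescale so that its radius is $1$ and $\mu(B)=1$. This does not affect (iii).

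\begin{claim}\label{cl:cross}
There is $\Lambda=\Lambda(n,\lambda)\geq 2$ with the following property. If $\mu(B\cap E)\ge\sigma$ and $\mu(B\setminus E)\ge\sigma$, then for all $j\ge0$,
\[
\omega_j:=\sum_{Q\in\DD_j,\ Q\cap\Lambda B\ne\emptyset}\min\{\mu(3Q\cap E),\mu(3Q\setminus E)\}\gtrsim4^{-j}.
\]
\end{claim}
\begin{proof}[Proof of the claim]
For $Q\in\DD_j$, let $e_Q=1$ if $\mu(Q\cap E)\ge\mu(Q)/2$, and $e_Q=0$ otherwise. Put $u=\sum_{Q\in\DD_j}e_Q\phi_Q$. If $e_{Q'}$ takes the same value for all $Q'\in\DD_j$ contained in $3Q$, then $u=e_Q$ on $Q$. If not, both $\mu(3Q\cap E)$ and $\mu(3Q\setminus E)$ are at least $c\mu(Q)$. Hence, with a constant independent of $\Lambda$,
\[
\int_{\Lambda B}\big(|u-\one_E|+2^{-j}|\nabla u|+4^{-j}|\nabla^2u|\big)\,d\mu\lesssim\omega_j .
\]
Choose $\zeta\in C_c^\infty(\Lambda B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$, and $|\nabla^k\zeta|\lesssim\Lambda^{-k}$ for $k=1,2$. The function $w=\zeta u$ satisfies
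\[R_1w=w-R_1Lw,\qquad|Lw|\lesssim\Lambda^{-2}+(|\nabla u|+|\nabla^2u|)\one_{\Lambda B}.\]
By Lemma~\ref{lem:res}(b), $R_1w\ge c\int_Bu\,d\mu\ge c(\sigma-C\omega_j)$ on $B$. Integrating over $B\setminus E$, and using Lemma~\ref{lem:res}(a) with $p=1$ and $p=\infty$, we get
\[c\sigma(\sigma-C\omega_j)\le C\omega_j+C\Lambda^{-2}+C4^j\omega_j .\]
The claim follows on taking $\Lambda$ large.
\end{proof}

\begin{claim}\label{cl:cond}
There are $\Lambda'=\Lambda'(n,\lambda)$ and $\delta_0=\delta_0(n,\lambda,K)>0$ with the following property. If $f$ is smooth, $\mu(B\cap\{f\le0\})\ge\sigma$ and $\mu(B\cap\{f\ge1\})\ge\sigma$, then
\[\delta:=\Big(\int_{\Lambda'B}|\nabla f|^2\,d\mu\Big)^{1/2}\ge\delta_0 .\]
\end{claim}
\begin{proof}[Proof of the claim]
Let $\Lambda'=2(\Lambda+3\sqrt n)$. Fix $\chi\in C_c^\infty(\Lambda'B)$ with $0\le\chi\le1$, $|\nabla\chi|\lesssim1$, and $\chi=1$ on $\frac12\Lambda'B$. Thus $\chi=1$ on all the cubes $3Q$ appearing in Claim~\ref{cl:cross}.

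Let $J\ge1$ and $N=4^J$. There is an integer $0\le i<N$ such that
\[\mu\big(\Lambda'B\cap\{i<Nf<i+1\}\big)\lesssim1/N .\]
Put $E=\{Nf>i\}$ and $h=\chi\,\Theta(Nf-i)$. Here $\Theta$ is a fixed smooth non-decreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Claim~\ref{cl:cross} applies to $E$, and
\[\norm{h-\chi\one_E}_2^2\lesssim1/N,\qquad\norm{\nabla h}_2^2\lesssim1+N^2\delta^2 .\]

Let $2^{-j}\le t\le2^{1-j}$, and let $Q$ be one of the cubes in $\omega_j$. If $\mu(3Q\cap E)\ge\mu(3Q)/2$, then Lemma~\ref{lem:res} gives $\Rt_t(\chi\one_E)\gtrsim1$ on $3Q\setminus E$, where $\chi\one_E=0$. Otherwise it gives
\[1-\Rt_t(\chi\one_E)\ge\Rt_t\one_{3Q\setminus E}\gtrsim1\]
on $3Q\cap E$, where $\chi\one_E=1$. Summing over $Q$,
\[4^{-j}\lesssim\omega_j\lesssim\norm{(I-\Rt_t)(\chi\one_E)}_2^2\lesssim\norm{h-\Rt_th}_2^2+1/N .\]
Integrate against $dt/t^3$ and sum over $1\le j\le J$. By \eqref{eq:quad} and (iii),
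\[J\lesssim K^2(1+16^J\delta^2)+1 .\]
Choosing $J$ large in terms of $n$, $\lambda$ and $K$, we obtain a lower bound for $\delta$.
\end{proof}

Now let $f$ be smooth, and for each ball $B$ let $\med_B$ be a $\mu$-median of $f$ on $B$. Suppose that $B$ has radius $r$ and that $B'\subset B$ has radius at least $r/2$. If the two medians differ, apply Claim~\ref{cl:cond} to the affine function of $f$ that sends the smaller one to $0$ and the larger one to $1$. Undoing the scaling, we get
\[|\med_{B'}-\med_B|\lesssim\delta_0^{-1}r\Big(\fint_{\Lambda'B}|\nabla f|^2\,d\mu\Big)^{1/2}.\]
For $x\in B$, use this along the chain $B\subset B_{2r}(x)\supset B_r(x)\supset B_{r/2}(x)\supset\cdots$. The medians tend to $f(x)$, so
\[|f(x)-\med_B|\lesssim\delta_0^{-1}r\,\MM\big(|\nabla f|^2\one_{3\Lambda'B}\big)(x)^{1/2}.\]
Average over $B$. The weak type $(1,1)$ of $\MM$ and Kolmogorov's inequality give \eqref{eq:PIs} with $s=2$ and $\tau=3\Lambda'$. Hence (i) holds, and Theorem~\ref{th:char} is proved.

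\section{A counterexample}\label{sec:counter}

By Theorem~\ref{th:char}, to prove Theorem~\ref{th:counter} it is enough to make (i) fail. We construct the field $M=AW$ directly. It must satisfy
\[\dv\dv M:=\sum_{i,j}D_iD_jM_{ij}=0,\]
and it will take values in the open convex cone $\mathcal K$ of positive definite symmetric matrices whose largest eigenvalue is less than $30$ times the smallest.

We iterate laminates, a standard device of convex integration \cite{MS}, \cite{AFS}. In the non-divergence setting it was recently applied to Hessians in \cite{LST}. Here we laminate the pair $(M,\nabla f)$, so as to push $\nabla f$ into the region where $M$ is small.

Given a bounded open set $U$, call $(\Phi,\varphi)$ a \emph{perturbation in $U$} if $\Phi$ is a symmetric matrix field with $\dv\dv\Phi=0$, $\varphi$ is a function, and both are smooth with compact support in $U$.

\begin{lemma}\label{lem:split}
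Suppose that $M\pm N\in\mathcal K$, and that $\xi\ne0$ satisfies $N\xi\cdot\xi=0$. For every bounded open $U$ and every $\eta>0$, there are a perturbation $(\Phi,\varphi)$ in $U$ and disjoint open sets $U_\pm\subset U$ such that
\begin{gather*}
M+\Phi\in\mathcal K,\qquad|\Phi|\le|N|+1,\qquad|\nabla\varphi|\le|\xi|+1,\\
(\Phi,\nabla\varphi)=\pm(N,\xi)\ \text{ on }U_\pm,\qquad|U_\pm|\ge(\tfrac12-\eta)|U| .
\end{gather*}
\end{lemma}
\begin{proof}
Let $e=\xi/|\xi|$. Choose a smooth $1$-periodic function $H$ with $|H''|\le1$, such that $H''$ equals each of $1$ and $-1$ on an interval of length close to $1/2$. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, equal to $1$ on an open set $U'$ of nearly full measure in $U$. For small $\delta>0$, put
\[
v=\delta^2\chi(x)H(e\cdot x/\delta),\qquad\Phi=(D_e^2v)N-\tr(N\nabla^2v)\,e\otimes e,\qquad\varphi=\xi\cdot\nabla v .
\]
Then $\dv\dv\Phi=0$, since differential operators with constant coefficients commute. We have $\nabla^2v=\chi H''\,e\otimes e+O(\delta)$, with no error on $U'$. As $Ne\cdot e=0$,
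\[(\Phi,\nabla\varphi)=\chi H''\,(N,\xi)+O(\delta),\]
again with no error on $U'$. The segment from $M-N$ to $M+N$ is a compact subset of $\mathcal K$. So the lemma holds for small $\delta$, with $U_\pm$ the interior of $\{x\in U':H''(e\cdot x/\delta)=\pm1\}$.
\end{proof}

\begin{lemma}\label{lem:iter}
For every integer $k\ge0$, every $\mathbf p\in\Rn$, every bounded open $U$ and every $\eta>0$, there is a perturbation $(\Phi,\varphi)$ in $U$ with $I+\Phi\in\mathcal K$ and
\[\int_U\tr(I+\Phi)\,|\mathbf p+\nabla\varphi|^2\,dx\le\big(2^{-k}n|\mathbf p|^2+\eta\big)|U| .\]
\end{lemma}
\begin{proof}
If $k=0$ or $\mathbf p=0$, the zero perturbation works. Assume the statement for $k$. To prove it for $k+1$ we may take $\mathbf p=e_2$, by rotation and homogeneity. We follow the values of the pair $(I+\Phi,\mathbf p+\nabla\varphi)$ as perturbations are added.

First apply Lemma~\ref{lem:split} with
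\[M=I,\qquad N=\tfrac78(e_1\otimes e_2+e_2\otimes e_1),\qquad\xi=-e_1 .\]
On $U_\pm$ the pair equals $(M_\pm,\mathbf p_\pm):=(I\pm N,\ e_2\mp e_1)$. Note that $M_\pm\mathbf p_\pm=\frac18\mathbf p_\pm$, and that the eigenvalues of $M_\pm$ lie in $[\frac18,\frac{15}8]$.

Next apply Lemma~\ref{lem:split} in each $U_\pm$, with $M_\pm$, $\frac18I-M_\pm$ and $\mathbf p_\pm$ in the roles of $M$, $N$ and $\xi$. The two resulting values of the pair are
\[\big(\tfrac18I,\ 2\mathbf p_\pm\big)\qquad\text{and}\qquad\big(2M_\pm-\tfrac18I,\ 0\big).\]
This step is permitted, since the eigenvalues of $2M_\pm-\frac18I$ lie in $[\frac18,\frac{29}8]$.

The first value is taken on open sets $V_\pm$ with $|V_+|+|V_-|\le(\frac12+\eta)|U|$. The second contributes nothing to the integral. The rest of $U$ has measure at most $4\eta|U|$, and there the pair is bounded by a dimensional constant.

Finally, apply the induction hypothesis in $V_\pm$ with the vector $2\mathbf p_\pm$. If $(\Phi',\varphi')$ is the resulting perturbation, add $(\frac18\Phi',\varphi')$. Since $|2\mathbf p_\pm|^2=8$, the integral is now at most
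\[
\tfrac18\big(2^{-k}8n+\eta\big)\big(\tfrac12+\eta\big)|U|+C\eta|U|\le\big(2^{-k-1}n+C'\eta\big)|U| .
\]
As $\eta\in(0,1)$ is arbitrary, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
The function $\min\{1,(2-|x|_\infty)_+\}$ is affine on each of $2n$ disjoint open sets that fill the shell $\Sigma=\{1<|x|_\infty<2\}$ up to a null set. Apply Lemma~\ref{lem:iter} in each of them, with $\eta=2^{-k}$. We obtain a Lipschitz function $f_k$ and a smooth field $M_k$ with values in $\mathcal K$ and $\dv\dv M_k=0$. Outside $\Sigma$ we have $M_k=I$. Also $f_k=1$ on $[-1,1]^n$, and $f_k=0$ outside $(-2,2)^n$. With $W_k=\frac1n\tr M_k$ and $B=B_{3\sqrt n}(0)$, it follows that
\begin{equation}\label{eq:fail}
\inf_{c\in\mathbb R}\int_B|f_k-c|^2W_k\,dx\ge c_n>0,\qquad\int_B|\nabla f_k|^2W_k\,dx\le C_n2^{-k}.
\end{equation}

Choose $r_k$ so large that the first and second derivatives of $(M_k/W_k)(\cdot/r_k)$ are bounded by $1$. Choose points $x_k$ so that the balls $x_k+r_kB$ are disjoint, locally finite, and disjoint from $B_1(0)$. Let $M(x)=M_k((x-x_k)/r_k)$ on the $k$th ball, and $M=I$ elsewhere. Put
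\[W=\tfrac1n\tr M,\qquad A=M/W .\]
Then $A$ is smooth and satisfies \eqref{eq:L} with $\lambda=1/30$. Since $\dv\dv(AW)=0$, the uniqueness in Lemma~\ref{lem:E} shows that $W$ is the global adjoint solution of $L$. By \eqref{eq:fail} and scaling, no single constant makes (i) true on all the balls $x_k+r_kB$.
\end{proof}

\begin{remark}
Each $W_k$ is bounded above and below, so it belongs to $A_2$. Thus even within the class treated in \cite{EHH}, the constants in \eqref{eq:kato} cannot depend on $n$ and $\lambda$ alone.
\end{remark}

\section{Measurable coefficients}\label{sec:meas}

Now let $A$ be merely measurable, satisfying \eqref{eq:L}. Because of the non-uniqueness found by Nadirashvili \cite{N}, we must first say what $L$ means. Take smooth $A_k\to A$ almost everywhere, with the same $\lambda$. Let $L_k$, $W_k$, $\mu_k$, $p^k_t$ and $R_{t,k}$ be the associated objects. After passing to a subsequence, the following hold.
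\begin{itemize}
\item By the reverse H\"older inequality, $W_k$ converges weakly in $L^{n/(n-1)}_{\rm loc}$ to some $W$.
\item For every $\varphi\in C_c^\infty$, $e^{-tL_k}\varphi(x)$ converges locally uniformly on $[0,\infty)\times\Rn$ to some $P_t\varphi(x)$. This follows from \cite{KS} and the bound $|e^{-tL_k}\varphi-\varphi|\le C_\varphi t$.
\end{itemize}

The weight $W$ inherits the reverse H\"older inequality. It satisfies \eqref{eq:inv}, because $L_k\varphi\to L\varphi$ in $L^n(dx)$. Testing \eqref{eq:gauss} against $\varphi\ge0$ shows that $P_t$ has a kernel $p_t$ satisfying \eqref{eq:gauss} with $d\mu=W\,dx$. The Gaussian tails are uniform in $k$, so \eqref{eq:stoch} and the semigroup law pass to the limit. Finally, $p_s^k(x,\cdot)W_k\to p_s(x,\cdot)W$ weakly in $L^{n/(n-1)}_{\rm loc}$, whence
\[P_t\varphi-\varphi=-\int_0^tP_sL\varphi\,ds,\qquad\varphi\in C_c^\infty .\]
Thus $P_t$ is a strongly continuous contraction semigroup on $L^2_W$, and its negative generator extends \eqref{eq:L} from $C_c^\infty$. We call this extension $L$, and we let $\Lt$ be its adjoint in $L^2_W$.

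\begin{theorem}\label{th:meas}
Theorems~\ref{th:char} and~\ref{th:main} hold for every pair $(L,W)$ obtained in this way. Moreover, $L$ is determined by $A$ and $W$: it does not depend in any other way on the approximating sequence.
\end{theorem}
\begin{proof}
Identity \eqref{eq:sum}, Lemma~\ref{lem:res} and the estimates \eqref{eq:quad} and \eqref{eq:quadp} rest only on the properties just listed. Beyond these, smoothness was used only to prove Lemma~\ref{lem:decay} and \eqref{eq:adjfinite}. We check that both pass to the limit.

In Lemma~\ref{lem:decay} it suffices to take $g\in C_c^\infty$. By \eqref{eq:laplace}, $R_{t,k}^mg\to R_t^mg$ locally uniformly. For a fixed cube $Q$, the best affine approximations of $R_{t,k}^mg$ in $L^1(3Q,\mu_k)$ are bounded, by \eqref{eq:aff}. Passing to convergent subsequences, we see that $\beta_{R_t^mg}(Q)$ is at most the lower limit of the corresponding numbers for $(L_k,\mu_k)$. The right-hand side in Lemma~\ref{lem:decay} converges, so the lemma holds for $L$.

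Next let $v$ be the sum of a finite system $\Psi'$. For $\varphi\in C_c^\infty$,
\[\int v\,(\varphi-R_{t,k}\varphi)\,d\mu_k\longrightarrow\pair{v-\Rt_tv}\varphi,\qquad\norm\varphi_{L^2(\mu_k)}\longrightarrow\norm\varphi_2 .\]
Hence $\norm{v-\Rt_tv}_2\le\liminf_k\norm{v-\Rt_{t,k}v}_{L^2(\mu_k)}$. Also $\norm{S\Psi'}_{L^2(\mu_k)}\to\norm{S\Psi'}_2$. Fatou's lemma and \eqref{eq:quad} show that $v\in\Dom(\sqrt{\Lt})$ and that \eqref{eq:adjfinite} holds.

For the last assertion, let $L'$ and $L''$ be two such operators with the same $A$ and $W$. Their forms, as in Remark~\ref{rem:form}, agree on $C_c^\infty$, and hence on $\HS$. Given $h\in L^2_W$, the function $w=(I+L')^{-1}h-(I+L'')^{-1}h$ lies in $\HS$ and satisfies $\norm w_2^2+\mathfrak a(w,w)=0$. Since $\mathfrak a(w,w)\ge0$, we get $w=0$. Therefore $L'=L''$.
\end{proof}

\end{document}
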